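\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,booktabs}
\usepackage[ruled,noend]{algorithm2e}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\adapt}{\mathrm{ADAPT}}
\newcommand{\batch}{\mathrm{BATCH}}
\newcommand{\nonadpt}{\mathrm{NON\_ADAPT}}
\newcommand{\stadpt}{\mathrm{STOP\_ADAPT}}
\newcommand{\skadpt}{\mathrm{SKIP\_ADAPT}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SAT}{\mathrm{SAT}}
\newcommand{\MIS}{\mathrm{MIS}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\mpk}{\textsf{MPK}}

\title{Stochastic and Pandora's Knapsack:\\ The Limits of Simple Policies}
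\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simple policies approximate stochastic knapsack within a constant factor, even when items
have costs and several execution modes, as in \emph{Pandora's Knapsack} [Barak et al., 2025].
For the classic problem they become near-optimal if the capacity is slightly enlarged. We ask
whether any notion of simplicity gives near-optimality at the true capacity.

Our main result is that Pandora's Knapsack is PSPACE-hard to approximate within some constant
factor, already when \emph{all costs are zero} and every item has at most two modes. So the
problem has no approximation scheme. Moreover, unless the polynomial hierarchy collapses,
near-optimal policies of polynomial size do not even exist. For classic stochastic knapsack,
with one mode and no costs, we show unconditionally that near-optimality requires a linear
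number of adaptive queries and decision trees of exponential size. Both results rest on a
reduction in which one capacity constraint enforces a separate deadline for every job.

On the positive side, we give a combinatorial $(2+\eps)$-approximation whose running time is
polynomial in $1/\eps$ and the binary input length. It also covers correlated rewards with
cancellation, where this ratio was known for unary sizes. Finally, the best non-adaptive policy
is NP-hard to approximate within $n^{1-\eps}$, both for Pandora's Knapsack and for the classic
Pandora's box problem.
\end{abstract}

\section{Introduction}

\paragraph{Simple Policies for Stochastic Knapsack.}
In the stochastic knapsack problem of Dean, Goemans, and Vondr\'ak~\cite{DGV08}, jobs with known
values and independent random durations are run one at a time. A job pays off if it ends before
a common deadline. An optimal policy may react to everything it has seen, and much of the work on
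the problem aims to replace it by a policy that can be written down and computed.

Barak, Berlin, Cohen, Eden, Porat, and Talgam-Cohen~\cite{BBC25} extended this program to
\emph{Pandora's Knapsack}, where a job has several modes of execution and each mode has a cost
that is paid in advance. They compared a hierarchy of policy classes with the optimum. The lower
classes lose a factor polynomial in the inverse return-on-investment (ROI) $\alpha$, while
policies that may skip jobs in a fixed order lose only a constant.

\paragraph{Can the Loss Be Made to Vanish?}
It is natural to look for one more level in this hierarchy, a class of simple policies that loses
only $1+\eps$. There are reasons to expect one, at least when $\alpha$ is bounded. Deterministic
multiple-choice knapsack has an FPTAS. For classic stochastic knapsack, Bhalgat, Goel, and
Khanna~\cite{BGK11} showed that a policy which inserts a constant number of blocks is
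$(1+\eps)$-approximate if it may use $1+\eps$ times the capacity. Li and Yuan~\cite{LY13} extended
this to correlated rewards and cancellation. Without the extra capacity the best published ratio
is $2+\eps$~\cite{Bha11,LY13,Ma18}, and we know of no earlier constant-factor hardness result
for a single knapsack with independent sizes.

We show that the missing level does not exist, and that costs are not the reason.

\paragraph{One Deadline Hides Many.}
Consider a technician who has a machine for one day and has saved a valuable job for last. Each
earlier job is normally very short, but with a small probability it takes almost the whole day.
If such a job starts early enough, even this rare outcome leaves room for the last job. If it
starts a moment later, the rare outcome destroys the last job. The probabilities can be set so
that this risk exactly cancels the value of the short job. The short job then behaves as if it
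had a private deadline. With durations at many different scales, these deadlines encode a hard
scheduling problem in a tiny initial part of the day. Any fixed capacity augmentation erases
this problem.

\subsection{Our Model}
We study the multi-choice Pandora's Knapsack problem (\mpk) of~\cite{BBC25}, with all numbers
written in binary. Besides the policy classes defined there, we use three measures of the
complexity of a policy: the number of times it observes the knapsack, the size of its decision
tree, and the size of a circuit that computes its next action. The last measure covers every
policy that has a short description and can be executed efficiently. Section~\ref{sec:model}
has the definitions.

\subsection{Our Results}
Table~\ref{tab:results} summarizes the computational results.

\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Benchmark & Hard to approximate within & Achievable ratio\\
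\midrule
Fully-adaptive, zero costs & $1+\eps_0$ (PSPACE, Thm.~\ref{thm:pspace})
  & $2+\eps$ (Thm.~\ref{thm:list})\\
Fully-adaptive, with costs & $11/10-\eps$ (NP, Prop.~\ref{prop:gap})
  & $2+\eps$ (Thm.~\ref{thm:list})\\
Skipping- or stopping-adaptive & $11/10-\eps$ (NP, Prop.~\ref{prop:gap})
  & $O(1)$ or $O(\sqrt{1+\alpha})$ \cite{BBC25}\\
Non-adaptive or batch & $n^{1-\eps}$ (NP, Thm.~\ref{thm:batch}) & $n$ (best single item)\\
Batch, Pandora's box & $n^{1-\eps}$ (NP, Thm.~\ref{thm:box}) & $n$ (best single box)\\
\bottomrule
\end{tabular}
\caption{Approximating the best policy of each class.}\label{tab:results}
\end{table}

\paragraph{No Near-Optimal Policy of Polynomial Size.}
There is a constant $\eps_0>0$ such that approximating the optimal utility within $1+\eps_0$ is
PSPACE-hard (Theorem~\ref{thm:pspace}). The hard instances have no costs, at most two choices per
item, and at most three possible sizes per choice. Thus ROI governs the adaptivity gaps
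of~\cite{BBC25}, but no bound on it yields an approximation scheme. Because the hardness is for
PSPACE, it limits the existence of good policies as well as their computation. Unless the
polynomial hierarchy collapses, every class of polynomial-size policies has an adaptivity gap
bounded away from one (Corollary~\ref{cor:circuits}).

\paragraph{Classic Stochastic Knapsack Needs Linear Adaptivity.}
For a single choice and no costs, we construct instances on which every $1.001$-approximate policy
observes the knapsack $\Omega(n)$ times and has a decision tree with $2^{\Omega(n)}$ leaves
(Theorem~\ref{thm:classic}). So the block structure theorem of~\cite{BGK11} is false without extra
capacity. Likewise, the $k$-$n$ semi-adaptivity gap of Barak and Talgam-Cohen~\cite{BT26} does not
tend to one as $k$ grows.

\paragraph{A Combinatorial $(2+\eps)$-Approximation.}
We modify skipping-adaptive policies by allowing an item to appear several times in the order.
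Such a \emph{list policy} is $(2+\eps)$-approximate and can be found without linear programming
(Theorem~\ref{thm:list}). The analysis of~\cite{BBC25} gives ratio $8$ in pseudo-polynomial time
and $32$ in polynomial time. Our algorithm also applies to correlated stochastic knapsack with
cancellation, where it removes the unary-size assumption from Ma's $2+\eps$ bound~\cite{Ma18}.

\paragraph{The Simplest Policies Are the Hardest to Approximate.}
The best batch and non-adaptive policies are NP-hard to approximate within $n^{1-\eps}$
(Theorem~\ref{thm:batch}). The same holds for batch policies in Pandora's box
(Theorem~\ref{thm:box}), although Weitzman's rule~\cite{Wei79} solves the adaptive problem exactly.

\paragraph{What We Do Not Prove.}
We do not determine the best ratio for \mpk, which lies between $11/10$ and $2$.
The constant $\eps_0$ is small. Theorem~\ref{thm:pspace} uses two choices per item and an
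exponentially large capacity, so it does not exclude an approximation scheme for single-choice
instances or for unary sizes.

\subsection{Our Techniques}
\paragraph{Lower Bounds.}
We first turn the example above into a reduction from scheduling with individual deadlines
(Lemma~\ref{lem:embed}). A \emph{terminal item} of expected value $\tau$ makes every earlier
overflow cost $\tau$, and so replaces the explicit costs of Pandora's Knapsack. We then take
durations that are powers of $n+1$. A sum of such durations behaves like its largest term, and
each mode becomes an interval on a line, possibly with a random right endpoint.

On this line we encode stochastic satisfiability. The main difficulty is that finishing early
never hurts, so a random duration alone cannot force the truth value of a variable. We attach a
bonus to the action that is possible only after an early finish. The optimal policy then chooses
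to follow the coin.

\paragraph{Upper Bound.}
We build the list backwards and let every entry stand for a fixed small amount of utility. An
entry is added whenever its own utility pays for that amount and for all later entries it may
destroy. The list then earns this amount per entry. Once no entry can be added, no policy earns
much more than twice as much.

\paragraph{Pandora's Box.}
Costs let us cancel the linear part of the objective and expose the interaction between pairs of
boxes. By giving each edge of a graph its own scale of probabilities, we make two boxes interact
strongly exactly when they are adjacent. A similar construction works for non-adaptive knapsack
policies.

\subsection{Related Work}
\paragraph{Stochastic knapsack.}
Ratio $2+\eps$ is due to Bhalgat~\cite{Bha11} for the classic problem and to Li and
Yuan~\cite{LY13} with cancellation. Gupta, Krishnaswamy, Molinaro, and Ravi~\cite{GKMR11} gave the
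first constant ratios for correlated rewards. Ma~\cite{Ma18} improved them to $2+\eps$ using a
time-indexed LP, which needs unary sizes. Dean, Goemans, and Vondr\'ak~\cite{DGV05} proved
PSPACE-hardness of exact optimization for several variants. Items that combine geometrically
growing small sizes with a rare, almost full size appear in the adaptivity gap constructions
of~\cite{BBC25}, which were the starting point for Lemma~\ref{lem:embed}.

\paragraph{Hardness of stochastic optimization.}
Condon, Feigenbaum, Lund, and Shor~\cite{CFLS97} showed that stochastic satisfiability is
PSPACE-hard to approximate. Papadimitriou, Pollner, Saberi, and Wajc~\cite{PPSW21} used this to
prove hardness for online stochastic matching, and we start from the same problem. Their model has
a prescribed arrival order and many resources. Ours has a free order and one resource, so the
instance itself must enforce the order of the variables.

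\paragraph{Deterministic scheduling.}
Spieksma~\cite{Spi99} proved that job interval selection is APX-hard, and our gadget for the
chosen variables is in the spirit of his reduction. Faenza, Segev, and Zhang~\cite{FSZ20} used
geometric time scales to connect incremental knapsack with generalized assignment, for an
algorithmic purpose. Our algorithm is a stochastic form of the local-ratio and two-phase
algorithms of Bar-Noy et al.~\cite{BBFNS01} and Berman and DasGupta~\cite{BD00}.

\paragraph{Pandora's Box.}
Opening a fixed set of boxes is known in economics as simultaneous search. Chade and
Smith~\cite{CS06} solved it for boxes with one nonzero prize. Hardness of approximation was known
for general submodular objectives~\cite{Sin18} and for correlated boxes~\cite{CGTTZ20}. Dughmi,
Kalayci, Livanos, and Prasad~\cite{DKLP26} prove NP-hardness for a batched model with bounded batch
size. Theorem~\ref{thm:box} has independent boxes and no side constraint.

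\section{Model: Pandora's Knapsack and Policy Complexity}\label{sec:model}

An instance $I$ of \mpk\ has an integer capacity $T$ and $n$ items. Item $i$ has a value $v_i$ and
one or more \emph{choices}. A choice $a$ has a cost $p_a\ge0$ and a random nonnegative integer size
$S_a$, whose finite distribution is listed explicitly. Sizes of different items are independent.
A policy repeatedly either stops or \emph{attempts} an unused item with one of its choices. It pays
the cost and sees the size. If the total size is still at most $T$, it gains the value. Otherwise
the knapsack \emph{overflows} and the process ends. If $t$ units are in use, attempting choice $a$
of item $i$ has expected utility
\begin{equation}\label{eq:w}
 w_a(t):=v_i\Pr[S_a\le T-t]-p_a .
\end{equation}
We may assume $w_a(0)>0$. The inverse ROI is $\alpha=\max_a p_a/w_a(0)$. \emph{Classic stochastic
knapsack} is the case of one choice per item and no costs.

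We write $\val(\pi)$ for the expected utility of a policy $\pi$, and $\adapt(I)$ for its maximum.
A policy is $\rho$-approximate if $\adapt(I)\le\rho\cdot\val(\pi)$. To approximate a quantity $Q$
within $\rho$ is to output a number in $[Q/\rho,Q]$.

\paragraph{Adaptivity Hierarchy.}
Each of the restricted classes of~\cite{BBC25} fixes a sequence of distinct items with their choices.
A \emph{batch} policy pays for all of them and gains their values only if they fit together. A
\emph{non-adaptive} policy attempts them in order until an overflow. A \emph{stopping-adaptive}
policy may also quit after seeing the remaining capacity. A \emph{skipping-adaptive} policy passes
over an item if the remaining capacity is below a threshold fixed for that item. The optimal
utilities are denoted by $\batch(I)$, $\nonadpt(I)$, $\stadpt(I)$ and $\skadpt(I)$.

\begin{definition}
\begin{itemize}
\item A \emph{$k$-query policy}~\cite{BT26} observes the total size at most $k$ times. At the start
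and after each observation, it fixes the items it will attempt before it next observes or stops.
\item A policy has a \emph{decision tree with $N$ leaves} only if its sequence of attempts is always
a prefix of one of $N$ fixed sequences. This is the only property of decision trees that we use.
The branching rules may be arbitrary.
\item A \emph{circuit policy} is a Boolean circuit that maps the history to the next action.
An invalid output means stopping.
\item A \emph{list policy} is a sequence of entries $(i,a,d)$, in which an item may occur more than
once. It scans the entries in order. At $(i,a,d)$ it attempts choice $a$ of item $i$ if the item is
unused and at most $d$ units of capacity are in use.
\end{itemize}
\end{definition}

\section{Roadmap}
Section~\ref{sec:lower} contains the reduction from deadlines and our lower bounds for knapsack.
Section~\ref{sec:upper} gives the approximation algorithm and can be read independently.
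Section~\ref{sec:box} treats Pandora's box, and Section~\ref{sec:contracts} draws the consequences
for contract design.

\section{Lower Bounds at Exact Capacity}\label{sec:lower}

\subsection{From Many Deadlines to One Capacity}\label{sec:embed}

\begin{definition}[Deadline Instance]
A \emph{deadline instance} $J$ has $n$ jobs, each with one or more modes. A mode $a$ has a reward
$r_a>0$, an integer deadline $\delta_a\ge0$, and a random nonnegative integer duration $D_a$.
Durations are independent. A policy adaptively starts distinct jobs one after another, each in one
mode. A mode is \emph{on time} if the total duration of the earlier jobs is at most $\delta_a$. It
earns $r_a$ if it is on time and nothing otherwise. The optimal expected reward is $\OPT(J)$.
\end{definition}

Given $J$, let $v_i$ be the largest reward of a mode of job $i$, and let $W=\sum_i v_i$. Let $H$ be
an integer larger than every deadline and every possible total duration. We use the capacity $T=2H$,
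and call $T-\delta_a$ the \emph{long size} of mode $a$. Long sizes exceed $H$, so two of them never
fit together. The long size of $a$ fits exactly when at most $\delta_a$ units are in use.

For $\tau>0$ and $q\in(0,1)$, define an instance $I(J,\tau,q)$ of \mpk\ with zero costs. Job $i$
becomes an item of value $v_i$, and each mode $a$ of the job becomes a choice with the following
size distribution.
\begin{center}
\begin{tabular}{lll}
\toprule
Outcome & Size & Probability\\
\midrule
ordinary & $D_a$ & $\tau/(\tau+v_i)$\\
long & $T-\delta_a$ & $r_a/(\tau+v_i)$\\
fatal & $T+1$ & $(v_i-r_a)/(\tau+v_i)$\\
\bottomrule
\end{tabular}
\end{center}
There is also a \emph{terminal item} of value $\tau/q$. Its size is $0$ with probability $q$ and
$T+1$ otherwise.

A knapsack policy $\pi$ induces a policy $\pi^\circ$ for $J$. This policy runs $\pi$, reports every
outcome to it as ordinary with the observed duration, and stops when $\pi$ stops or selects the
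terminal item.

\begin{lemma}\label{lem:embed}
Let $I=I(J,\tau,q)$.
\begin{enumerate}
\item[(a)] Every policy $\pi$ for $I$ satisfies $\val(\pi)\le\tau+\val(\pi^\circ)+qW$.
\item[(b)] $\adapt(I)\ge\tau+(1-W/\tau)\,\OPT(J)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Draw in advance, independently, a duration and an outcome type for every choice. Consider the
attempts of a policy that precede the terminal item, or all its attempts if it never selects that
item. Suppose the $k$th of them uses choice $a$ of item $i$. Let $o_k$ be its probability of
overflowing, given the history, and put
\[
 g_k:=v_i(1-o_k)-\tau o_k=v_i-(\tau+v_i)\,o_k .
\]
If all earlier outcomes were ordinary, then the ordinary size fits, and the long size fits exactly
when $a$ is on time. Hence
\begin{equation}\label{eq:g}
 g_k=r_a\cdot\ind{a\text{ is on time}} .
\end{equation}
If some earlier outcome was long, then the long and fatal sizes both overflow, and $g_k\le0$.

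These attempts collect expected value $\E\sum_k v_i(1-o_k)$, where $i$ is the item of attempt $k$.
One of them overflows with probability $\E\sum_k o_k$. So the terminal item is attempted with
probability at most $1-\E\sum_k o_k$, and it yields $\tau$ in expectation whenever it is attempted.
The expected value up to and including the terminal item is therefore at most
\begin{equation}\label{eq:account}
 \tau+\E\sum_k g_k .
\end{equation}
Equality holds if the policy attempts the terminal item whenever it has not overflowed earlier.

For (a), the runs of $\pi$ and $\pi^\circ$ agree up to and including the first attempt whose outcome
is not ordinary. Later terms $g_k$ are nonpositive, and the rewards in $J$ are nonnegative. So
\eqref{eq:g} gives $\E\sum_k g_k\le\val(\pi^\circ)$. The process survives the terminal item with
probability $q$ and then collects at most $W$.

For (b), follow an optimal deterministic policy for $J$ until it stops or an outcome is not
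ordinary. Then attempt the terminal item, unless there was an overflow. Equality holds in
\eqref{eq:account}, and every $g_k$ is nonnegative. Fix the durations, which determine the run in
$J$. All modes in this run have ordinary outcomes with probability at least
$1-\sum_i v_i/(\tau+v_i)\ge1-W/\tau$. In that event $\sum_k g_k$ is the full reward of the run.
\end{proof}

We mostly use deadline instances of the following form.

\begin{definition}[Interval Instance]
In an \emph{interval instance} with $n$ jobs, each mode $a$ is described by its reward and an
interval $(d_a,e_a]$. Here $d_a\ge0$ is an integer and $e_a>d_a$ is a possibly random integer.
The mode has duration $(n+1)^{e_a}$ and deadline $(n+1)^{d_a+1}-1$.
\end{definition}

A sum of at most $n$ powers of $n+1$ is below $(n+1)^{d+1}$ exactly when all exponents are at most
$d$. Thus \emph{a mode is on time if and only if all earlier intervals end at or before its left
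endpoint}. All numbers have polynomial length when the endpoints are polynomially bounded.

Some optimal policy never starts a late mode. Indeed, a policy can replace each late start by a
simulated one. This keeps the real elapsed time at most the simulated time and loses no reward.
So $\OPT(J)$ is the optimum over policies that select disjoint intervals from left to right, at
most one per job, and learn each right endpoint upon selection.

\subsection{Hardness of Approximating the Optimal Policy}

\begin{theorem}\label{thm:pspace}
There is a constant $\eps_0>0$ such that approximating $\adapt(I)$ within $1+\eps_0$ is PSPACE-hard.
This holds for instances of \mpk\ in which all costs are zero, every item has at most two choices,
and every size takes at most three values.
\end{theorem}

We begin with a short NP-hardness proof that uses costs and gives an explicit constant.

\subsubsection{Warm-Up: An Explicit Constant with Costs}

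In the \emph{generalized assignment problem}, bin $b$ has an integer capacity $C_b$, and item $i$
has an integer size $s_{ib}$ and a profit $r_{ib}$ in bin $b$. Each item goes to at most one bin.
Chakrabarty and Goel~\cite{CG10} showed that the maximum profit is NP-hard to approximate within
any constant below $11/10$.

\begin{proposition}\label{prop:gap}
For every $\eps>0$, each of $\adapt(I)$, $\skadpt(I)$ and $\stadpt(I)$ is NP-hard to approximate
within $11/10-\eps$.
\end{proposition}

\begin{proof}
Let $C=\max_b C_b$ and $\sigma_b=(C+1)^{b-1}$. For every bin with $s_{ib}\le C_b$ and $r_{ib}>0$,
give job $i$ a mode with reward $r_{ib}$, duration $\sigma_b s_{ib}$ and deadline
$\sigma_b(C_b-s_{ib}+1)-1$. Call this instance $J$.

The on-time jobs that use bin $b$ fit in that bin, as the deadline of the last of them shows.
Conversely, run a feasible assignment bin by bin. The bins before $b$ take total time at most
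$\sum_{b'<b}C\sigma_{b'}=\sigma_b-1$, so every job is on time. Hence $\OPT(J)$ is the maximum
profit.

Take $W,H,T$ as in Section~\ref{sec:embed}, and let $V=W/\eta$ for a small constant $\eta$. Give
every item the value $V$. Choice $a$ costs $V-r_a$. It has its long size with probability $r_a/V$,
and size $D_a$ otherwise. Until a long size occurs, \eqref{eq:w} equals
$r_a\cdot\ind{a\text{ is on time}}$. Afterwards it is at most $0$. Thus $\adapt(I)\le\OPT(J)$.

Now attempt the optimal sequence for $J$, and quit as soon as less than $H$ capacity remains. This
policy is both stopping-adaptive and skipping-adaptive. It reaches each item with probability at
least $1-W/V$, so its utility is at least $(1-\eta)\OPT(J)$.
\end{proof}

\subsubsection{Main Lower Bound: PSPACE-Hardness without Costs}

A \emph{stochastic formula} $\phi$ is a list of clauses over ordered variables $x_1,\dots,x_N$,
each marked \emph{chosen} or \emph{random}. The variables are set in order. A player sets each
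chosen variable after seeing all earlier values, and a fair coin sets each random variable. Let
$\SAT(\phi)$ be the largest expected number of satisfied clauses.

\begin{theorem}[{\cite[Theorem~3.3]{CFLS97}; see also~\cite[Section~2]{PPSW21}}]\label{thm:cfls}
There is a constant $\rho>1$ such that approximating $\SAT(\phi)$ within $\rho$ is PSPACE-hard for
stochastic formulas with at most three literals per clause.
\end{theorem}

The next lemma expresses this game exactly as an interval instance.

\begin{lemma}\label{lem:formula}
Let $\psi$ be a stochastic formula with $M$ clauses of at most two literals. In polynomial time one
can construct an interval instance $J$ and a number $B$ such that $\OPT(J)=B+\SAT(\psi)$ and
$W\le7M$. Every job has at most two modes. A job with a random interval has one mode and two
possible right endpoints.
\end{lemma}

\begin{proof}
Delete the variables that do not occur. Suppose that $x_\ell$ occurs positively in $u_\ell^+$
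clauses and negatively in $u_\ell^-$ clauses, and let $u_\ell=u_\ell^++u_\ell^-$. Define
\[
 b_1=0,\qquad c_\ell=b_\ell+2+u_\ell^+,\qquad b_{\ell+1}=c_\ell+u_\ell^-+1 .
\]
The \emph{window} of $x_\ell$ is $(b_\ell,b_{\ell+1}]$. Its \emph{positive cells} are the $u_\ell^+$
unit intervals in $(b_\ell+2,c_\ell]$. Its \emph{negative cells} are the $u_\ell^-$ unit intervals
in $(c_\ell,b_{\ell+1}-1]$. Assign one cell of the matching sign to each occurrence of $x_\ell$.
There are three kinds of jobs.
\begin{center}
\begin{tabular}{lll}
\toprule
Job & Interval & Reward\\
\midrule
Clause & the cell of any one of its literals & $1$\\
Switch $\ell$, mode \emph{true} & $(c_\ell,b_{\ell+1}]$ & $u_\ell$\\
Switch $\ell$, mode \emph{false} & $(b_\ell+1,c_\ell]$
  & $u_\ell$ if $x_\ell$ is chosen, $2u_\ell$ if random\\
Coin $\ell$ (random $x_\ell$ only) & $(b_\ell,b_\ell+1]$ or $(b_\ell,b_\ell+2]$, equally likely
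  & $u_\ell$\\
\bottomrule
\end{tabular}
\end{center}
The true mode leaves only the positive cells free, and the false mode only the negative cells.
A coin that ends at $b_\ell+2$ rules out the false mode and nothing else. Since
$\sum_\ell u_\ell\le2M$, we have $W\le M+3\sum_\ell u_\ell\le7M$.

Let $B_\ell=u_\ell$ for a chosen variable and $B_\ell=\frac52u_\ell$ for a random one. For a set $U$
of clauses, let $F_\ell(U)$ be the optimal reward from windows $\ell,\dots,N$ when $U$ is the set
of unused clause jobs. Let $G_\ell(U)$ be the largest expected number of clauses in $U$ that are
satisfied by $x_\ell,\dots,x_N$. We prove by backward induction that
\begin{equation}\label{eq:induction}
 F_\ell(U)=\sum_{k\ge\ell}B_k+G_\ell(U).
\end{equation}
The lemma follows with $\ell=1$ and $B=\sum_k B_k$. For $\ell=N+1$, both sides vanish.

Fix $\ell$ and $U$, and write $u=u_\ell$. For $A\subseteq U$ let
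\[
 \Gamma(A)=|A|+G_{\ell+1}(U\setminus A).
\]
By induction, if the clause jobs used in window $\ell$ are $A$, then these jobs and the later
windows are worth $\Gamma(A)+\sum_{k>\ell}B_k$. We omit the last sum from now on.

Removing one clause lowers $G_{\ell+1}$ by an amount in $[0,1]$. So adding one clause to $A$ raises
$\Gamma(A)$ by an amount in $[0,1]$. Let $A^+$ and $A^-$ be the clauses of $U$ that contain $x_\ell$
and $\neg x_\ell$, and let $\Gamma^\pm=\Gamma(A^\pm)$. It follows that
\begin{equation}\label{eq:lip}
 \max\{\Gamma^+,\Gamma^-\}\le\Gamma(A^+\cup A^-)\le u+\min\{\Gamma^+,\Gamma^-\}.
\end{equation}
Since $\Gamma$ is monotone, it is optimal to use every available clause job. The true mode is
therefore worth $u+\Gamma^+$, and the false mode is worth its reward plus $\Gamma^-$. Omitting the
switch is worth $\Gamma(A^+\cup A^-)$, which by \eqref{eq:lip} is no better than the true mode.

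If $x_\ell$ is chosen, the optimum is $u+\max\{\Gamma^+,\Gamma^-\}=B_\ell+G_\ell(U)$.

Suppose $x_\ell$ is random. If the coin is used, it precedes every other selection in the window.
When it ends at $b_\ell+2$, the best continuation is the true mode. When it ends at $b_\ell+1$, the
best continuation is the false mode, because $2u+\Gamma^-\ge u+\Gamma^+$ by \eqref{eq:lip}. Using
the coin is thus worth
\[
 u+\tfrac12(u+\Gamma^+)+\tfrac12(2u+\Gamma^-)
 =\tfrac52u+\tfrac12(\Gamma^++\Gamma^-)=B_\ell+G_\ell(U).
\]
Without the coin the best value is $2u+\Gamma^-$. This is no larger, since
$\Gamma^+\ge\Gamma^--u$. This proves \eqref{eq:induction}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pspace}]
Let $\phi$ be as in Theorem~\ref{thm:cfls}, with $m$ nonempty clauses. Random play shows that
$\SAT(\phi)\ge m/2$. Repeat literals so that each clause has exactly three. Following Garey,
Johnson, and Stockmeyer~\cite{GJS76}, replace each clause $a\vee b\vee c$ by the ten clauses
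\[
 a,\quad b,\quad c,\quad y,\quad \neg a\vee\neg b,\quad \neg a\vee\neg c,\quad \neg b\vee\neg c,
 \quad a\vee\neg y,\quad b\vee\neg y,\quad c\vee\neg y .
\]
Here $y$ is a new chosen variable, placed after all original variables. The best value of $y$
satisfies seven of the ten clauses if $a\vee b\vee c$ holds, and six otherwise. The new formula
$\psi$ therefore has $\SAT(\psi)=6m+\SAT(\phi)$. Lemma~\ref{lem:formula} gives an instance $J$ with
\[
 \OPT(J)=B+6m+\SAT(\phi),\qquad \OPT(J)\le W\le70m .
\]

Fix a small rational constant $\eta>0$. Let $\tau=W/\eta$ and $I=I(J,\tau,\eta)$. This instance has
polynomial length, zero costs, and at most two choices per item. A coin has two ordinary sizes, a
long size, and no fatal outcome. Every other job has one ordinary size per mode. So each size takes
at most three values. By Lemma~\ref{lem:embed},
\begin{equation}\label{eq:close}
 \bigl|\adapt(I)-\tau-\OPT(J)\bigr|\le\eta W
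 \qquad\text{and}\qquad \tau\le\adapt(I)\le3\tau .
\end{equation}
Set $\eps_0=\eta^2$. Suppose $A$ approximates $\adapt(I)$ within $1+\eps_0$, and let
$Z=A-\tau-B-6m$. Then
\[
 |Z-\SAT(\phi)|\le3\eta^2\tau+\eta W=4\eta W\le560\,\eta\cdot\SAT(\phi).
\]
Hence $Z/(1+560\eta)$ approximates $\SAT(\phi)$ within $(1+560\eta)/(1-560\eta)$. For small enough
$\eta$, this is at most the constant $\rho$ of Theorem~\ref{thm:cfls}.
\end{proof}

The theorem concerns the optimal value. We now pass to policies.

\begin{corollary}\label{cor:circuits}
There is a constant $\eps_1>0$ for which the following hold on the class of instances in
Theorem~\ref{thm:pspace}.
\begin{enumerate}
\item[(a)] If a polynomial-time algorithm finds a $(1+\eps_1)$-approximate circuit policy, then
$\mathrm{PSPACE}=\mathrm{BPP}$.
\item[(b)] If every instance has a $(1+\eps_1)$-approximate circuit policy of polynomial size, then
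$\mathrm{PSPACE}=\mathrm{P}^{\Sigma_2^p}$, and the polynomial hierarchy collapses.
\end{enumerate}
\end{corollary}

\begin{proof}
In the instances constructed above, every run has value between $0$ and
$\tau/\eta+W\le2\tau/\eta$, whereas $\adapt(I)\ge\tau$. So for every constant $\gamma>0$,
simulation estimates the value of a given circuit policy within an additive $\gamma\tau$, in
polynomial time and with exponentially small error probability. For $\eps_1$ and $\gamma$ small
compared with $\eps_0$, part (a) follows from Theorem~\ref{thm:pspace}.

For (b), take $\theta\in[\tau/2,3\tau]$ and consider the problem of distinguishing
$\adapt(I)\ge(1+3\eps_1)\theta$ from $\adapt(I)\le\theta$. In the first case some small circuit has
value at least $(1+\eps_1)\theta$, and in the second no circuit has value above $\theta$.
Simulation tells these apart, so the problem is in promise-MA. By the standard proof that
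$\mathrm{MA}\subseteq\Sigma_2^p$, some language in $\Sigma_2^p$ agrees with it on the promise.
Querying this language along a geometric grid of ratio $1+\eps_1$ approximates $\adapt(I)$ within
$1+O(\eps_1)\le1+\eps_0$.
\end{proof}

\subsection{Linear Adaptivity in Classic Stochastic Knapsack}

The next result has one choice per item and needs no complexity assumption.

\begin{theorem}\label{thm:classic}
For every $L\ge1$ there is a classic stochastic knapsack instance $I$ with $3L+1$ items such that
$\adapt(I)>1.001\cdot\val(\pi)$ whenever $\pi$ makes at most $L/20$ queries, or has a decision tree
with at most $(3/2)^{L/20}$ leaves.
\end{theorem}

\begin{proof}
We use an interval instance $J$ with $L$ stages. With $b=3(\ell-1)$, stage $\ell$ consists of the
following three jobs, where the $X_\ell$ are independent fair bits.
\begin{center}
\begin{tabular}{llc}
\toprule
Job & Interval & Reward\\
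\midrule
$A_\ell$ & $(b,\,b+2-X_\ell]$ & $2$\\
$B_\ell$ & $(b+1,\,b+3]$ & $3$\\
$C_\ell$ & $(b+2,\,b+3]$ & $2$\\
\bottomrule
\end{tabular}
\end{center}
Running $A_\ell$, and then $B_\ell$ if $X_\ell=1$ and $C_\ell$ otherwise, shows that
$\OPT(J)\ge4.5L$. We have $W=7L$. Let $I=I(J,126L,1/140)$. By Lemma~\ref{lem:embed},
\[
 \adapt(I)\ge126L+\tfrac{17}{18}\cdot4.5L=130.25L,
 \qquad \val(\pi)\le126.05L+\val(\pi^\circ).
\]
Since $130.25/130.1>1.001$, it suffices to prove $\val(\pi^\circ)\le4L+L/20$.

For a sequence of jobs $z$, let $Y_\ell(z)=1$ if its first two jobs from stages $\ell,\dots,L$ are
$A_\ell$ and $B_\ell$, in this order, and let $Y_\ell(z)=0$ otherwise. At most one of $B_\ell$ and
$C_\ell$ is on time. So stage $\ell$ earns more than $4$ only if $A_\ell$ and $B_\ell$ are both on
time, which forces $Y_\ell(z)=1$. If $Y_\ell(z)=1$, the stage earns at most $2+3X_\ell$. Hence the
reward of $z$, and of each of its prefixes, is at most $4L+R(z)$, where
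\[
 R(z)=\sum_{\ell}Y_\ell(z)\,(3X_\ell-2).
\]

\emph{Decision trees.} For a fixed $z$ we have $\E\bigl[(3/2)^{R(z)}\bigr]\le1$, because
$\frac12\bigl(\frac32+\frac49\bigr)<1$. If $\pi$ has $N$ leaves, the run of $\pi^\circ$ is a prefix
of one of $N$ fixed sequences $z_1,\dots,z_N$. By Jensen's inequality,
\[
 \val(\pi^\circ)-4L\le\E\max_j R(z_j)
 \le\log_{3/2}\sum_j\E\bigl[(3/2)^{R(z_j)}\bigr]\le\log_{3/2}N\le L/20 .
\]

\emph{Queries.} We may assume that $\pi$ is deterministic. Let $z$ be the random run of
$\pi^\circ$. Let $Q_\ell$ be the event that $A_\ell$ is the first job started from stages
$\ell,\dots,L$, and that a query follows it before any other job from these stages. Different
events $Q_\ell$ use different queries, so $\sum_\ell\Pr[Q_\ell]\le L/20$.

If $Y_\ell(z)=1$ and $Q_\ell$ fails, the policy starts $B_\ell$ before any observation that depends
on $X_\ell$. This event is unchanged by flipping $X_\ell$, and is therefore independent of $X_\ell$.
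Since $3X_\ell-2$ has negative mean and is at most $1$, we get
$\E[Y_\ell(z)(3X_\ell-2)]\le\Pr[Q_\ell]$. Summing over $\ell$ gives $\E R(z)\le L/20$.
\end{proof}

\subsection{Batch and Non-Adaptive Policies}

Attempting only the best single item is an $n$-approximation for every policy class. For the two
least adaptive classes, this is essentially optimal. Let $\MIS(G)$ be the size of a maximum
independent set in an $n$-vertex graph $G$. For every $\eps>0$, it is NP-hard to approximate
$\MIS(G)$ within $n^{1-\eps}$~\cite{Zuc07}.

\begin{theorem}\label{thm:batch}
For every $\eps>0$, it is NP-hard to approximate $\batch(I)$ or $\nonadpt(I)$ within $n^{1-\eps}$.
This holds with one choice per item and capacity at most $n^2$.
\end{theorem}

\begin{proof}
Let $G$ have edges $1,\dots,m$, where $m\ge1$. Set
\[
 T=2m,\qquad s=3m+1,\qquad q=\frac1{48nm^3},\qquad P=q^{2s},\qquad V=1+\frac nP .
\]
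Every vertex is an item with value $V$ and cost $V-1$. For each edge $e$, one endpoint takes the
\emph{low} size $m-e+1$ with probability $q^{s-e}$. The other endpoint takes the \emph{high} size
$m+e$ with probability $q^{s+e}$. All remaining probability goes to size $0$. These distributions
are valid and have polynomial length.

For a set $A$ of items, let $o(A)$ be the probability that their total size exceeds $T$. The batch
$A$ has utility $|A|(1-V\,o(A))$. Any non-adaptive ordering of $A$ has at least this utility, and at
most $|A|-(V-1)\,o(A)$.

If $A$ contains both endpoints of an edge $e$, then $o(A)\ge P$, since the two sizes of $e$ sum to
$T+1$. Both utilities are then at most $0$.

Suppose $A$ is independent. One nonzero size always fits, and so do two low sizes. The low size of
$e$ and the high size of $e'$ overflow only if $e'\ge e$, and independence excludes $e'=e$. An
overflow therefore requires one of the following, on distinct items:
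\begin{itemize}
\item the low size of $e$ and the high size of some $e'>e$, with probability $q^{2s+e'-e}\le qP$;
\item two high sizes, with probability at most $q^{2s+2}\le qP$;
\item three nonzero sizes, with probability at most $q^{3(s-m)}=qP$.
\end{itemize}
There are at most $(2m)^2+(2m)^3\le12m^3$ such events. As $V\le2n/P$, we get $V\,o(A)\le1/2$, so
both utilities lie in $[|A|/2,|A|]$.

Hence $\batch(I)$ and $\nonadpt(I)$ lie in $[\MIS(G)/2,\MIS(G)]$, and every batch or non-adaptive
policy of positive utility names an independent set.
\end{proof}

\section{A \texorpdfstring{$(2+\eps)$}{(2+eps)}-Approximate List Policy}\label{sec:upper}

In this section we use only that each $w_a$ is an explicitly given non-increasing step function on
$\{0,\dots,T\}$. This is true of \eqref{eq:w}. It is also true for correlated stochastic knapsack
with cancellation. There, a job with size $S$ and reward $R$ has one choice for each cancellation
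time $c$ in the support of $S$. That choice has size $\min\{S,c\}$ and utility
$w_a(t)=\E[R\cdot\ind{S\le\min\{c,T-t\}}]$.

\begin{theorem}\label{thm:list}
Given $I$ and $\eps\in(0,1)$, Algorithm~\ref{alg:list} returns a list policy $\pi$ with at most
$n^2/\eps$ entries such that
\[
 \val(\pi)\ge\frac{1-\eps}{2}\,\adapt(I).
\]
Its running time is polynomial in $1/\eps$ and the binary length of $I$.
\end{theorem}

Let $w_{\max}=\max_a w_a(0)$, so that $w_{\max}\le\adapt(I)\le n\,w_{\max}$, and let
$\eta=\eps\,w_{\max}/n$. For the current list, define
\[
 P_i(t)=\eta\cdot\#\{\text{entries }(i,a,d)\text{ with }d\ge t\},\qquad P(t)=\sum_iP_i(t).
\]
These functions are non-increasing and vanish for $t>T$. The \emph{surplus} of choice $a$ of item
$i$ at $t\in\{0,\dots,T\}$ is
\[
 \Delta_a(t)=w_a(t)-P_i(t)-\sum_{j\ne i}\E\bigl[P_j(t)-P_j(t+S_a)\bigr].
\]
The subtracted terms count the entries that an attempt would destroy, namely those of item $i$ and
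those whose thresholds it would pass.

\begin{algorithm}[H]
\caption{List Policy for Pandora's Knapsack}\label{alg:list}
\KwIn{Instance $I$ and accuracy $\eps$}
\KwOut{List policy $\pi$}
Start with the empty list\;
\While{$\Delta_a(t)\ge\eta$ for some choice $a$ of an item $i$ and some $t$}{
 Take such a triple $(i,a,t)$ with the largest $t$\;
 Put $(i,a,t)$ at the front of the list\;
}
\Return the list\;
\end{algorithm}

An entry with threshold $t$ does not affect the surplus at any larger time. Hence the selected
values of $t$ never increase, and the list is always sorted by non-decreasing threshold. The next
two lemmas compare the list and the optimum with the number of entries.

\begin{lemma}\label{lem:list-lower}
Whenever the list has $N$ entries, its policy has expected utility at least $\eta N$.
\end{lemma}

\begin{proof}
Given a used capacity $t$ and a set $U$ of unused items, call an entry $(j,b,d')$ \emph{alive} if
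$j\in U$ and $d'\ge t$. We show by induction on $N$ that, from every state $(t,U)$, the list earns
at least $\eta$ times its number of alive entries. After an overflow no entry is alive. The claim
is trivial for the empty list.

Let $(i,a,d)$ be the first entry, and let the functions $P_j$ refer to the rest of the list. If the
first entry is not alive, it is passed over and the induction hypothesis applies.

Otherwise $t\le d$, and the attempt earns $w_a(t)\ge w_a(d)$ in expectation. Every other entry has
threshold $d'\ge d$. Such an entry ceases to be alive only if it belongs to item $i$, or if
$d'<t+S_a\le d+S_a$. Counting the first entry too, the expected number of alive entries lost,
multiplied by $\eta$, is at most
\[
 \eta+P_i(d)+\sum_{j\ne i}\E\bigl[P_j(d)-P_j(d+S_a)\bigr]\le w_a(d).
\]
The inequality is the condition under which $(i,a,d)$ was added. Applying the induction hypothesis
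at the new state proves the claim.
\end{proof}

\begin{lemma}\label{lem:list-upper}
If the algorithm stops with $N$ entries, then $\adapt(I)\le2\eta N+\eta n$.
\end{lemma}

\begin{proof}
At termination every surplus is below $\eta$. So for every choice $a$ of item $i$ and every $t$,
\[
 w_a(t)\le\eta+P_i(0)+\E\bigl[P(t)-P(t+S_a)\bigr].
\]
Sum this over the attempts of an optimal policy and take expectations. Each item is attempted at
most once, so the first two terms contribute at most $\eta n+P(0)$. Each size is independent of the
preceding history, so the last terms telescope to at most $P(0)$. Finally, $P(0)=\eta N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:list}]
By Lemma~\ref{lem:list-lower}, $\eta N\le\adapt(I)\le n\,w_{\max}$ throughout the run. So there are
at most $n^2/\eps$ iterations.

Each $\Delta_a$ is a linear combination of indicators $\ind{t\le z}$. Here $z$ is $T$, a breakpoint
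of $w_a$, a threshold $d$ in the list, or $d-s$ for such a threshold and some $s$ in the support of
$S_a$. The largest $t$ with $\Delta_a(t)\ge\eta$, if one exists, is among these polynomially many
points. Thus every iteration takes polynomial time.

Since $\eta n=\eps\,w_{\max}\le\eps\,\adapt(I)$, the two lemmas give
$\val(\pi)\ge\eta N\ge\frac{1-\eps}2\adapt(I)$.
\end{proof}

\section{Batch Policies in the Classic Pandora's Box Model}\label{sec:box}

\paragraph{Pandora's Box Problem.}
Box $i$ has a cost $c_i\ge0$ and an independent prize $X_i\ge0$ with an explicitly listed
distribution. A batch policy opens a fixed set $A$ and has utility
$\E[\max_{i\in A}X_i]-\sum_{i\in A}c_i$. Barak et al.~\cite{BBC25} determined, in terms of ROI, how
far the best batch can be from Weitzman's policy. We show that, without a bound on ROI, even the
best batch is out of reach. The utility is subadditive in $A$, so the best single box is an
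$n$-approximation.

\begin{theorem}\label{thm:box}
For every $\eps>0$, it is NP-hard to approximate the utility of the best batch policy for Pandora's
box within $n^{1-\eps}$.
\end{theorem}

\begin{proof}
Let $G$ have $n$ vertices and edges $1,\dots,m$, where $m\ge1$. Set $q=1/(mn^3)$,
$\lambda_e=nq^{-2e}$, and $\theta_e=\lambda_1+\dots+\lambda_e$. Each vertex $i$ is a box with prize
in $\{0,\theta_1,\dots,\theta_m\}$, defined by
\[
 \Pr[X_i\ge\theta_e]=
 \begin{cases}q^{e}&\text{if $i$ is an endpoint of $e$,}\\ q^{e+1}&\text{otherwise.}\end{cases}
\]
These probabilities are non-increasing in $e$, so they define a distribution. We have
$\E X_i\ge\lambda_1q^2\ge1$, and we set $c_i=\E X_i-1$.

For a set $A$, let $N_e$ be the number of boxes in $A$ with $X_i\ge\theta_e$. Then
$\max_{i\in A}X_i=\sum_e\lambda_e\ind{N_e\ge1}$ and $\sum_{i\in A}X_i=\sum_e\lambda_eN_e$. So the
utility of $A$ is
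\[
 |A|-\sum_e\lambda_e\,\E\bigl[(N_e-1)^+\bigr].
\]
If $A$ contains both endpoints of $e$, the term of $e$ is at least $\lambda_eq^{2e}=n$, and the
utility is at most $0$. If $A$ is independent, then for every $e$,
\[
 \E\bigl[(N_e-1)^+\bigr]\le\E\binom{N_e}{2}\le\frac{n^2}{2}\,q^{2e+1}.
\]
The sum is then at most $mn^3q/2=1/2$. The best utility thus lies between $\MIS(G)-\frac12$ and
$\MIS(G)$, and the theorem follows from~\cite{Zuc07}.
\end{proof}

\section{Knapsack Contracts: Consequences for Contract Design}\label{sec:contracts}

In the \emph{Knapsack Contracts} problem~\cite{BBC25}, each job belongs to an agent whose hidden
effort determines the distribution of its duration. The principal selects an effort level and
induces it by nonnegative payments that depend on the observed duration. Agents break ties in the
principal's favor. Barak et al.\ give an approximation-preserving reduction to \mpk, in which the
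cost of a choice is the least expected payment that induces it.

\begin{corollary}
Knapsack Contracts has a polynomial-time $(2+\eps)$-approximation for every $\eps>0$. The
principal's optimal utility is PSPACE-hard to approximate within $1+\eps_0$, even if each agent has
at most two effort levels besides declining.
\end{corollary}

\begin{proof}
The first statement follows from the reduction and Theorem~\ref{thm:list}. For the second, turn
every choice in an instance of Theorem~\ref{thm:pspace} into an effort level of cost zero. The zero
contract induces any of these levels, so the principal's problem is the given instance of \mpk.
\end{proof}

\section{Conclusion}

A single exact capacity can enforce a separate deadline for every job, even without costs. As a
result, simple policies for Pandora's Knapsack reach a factor of $2+\eps$, but unless the polynomial
hierarchy collapses, no polynomial-size policies reach $1+\eps$ for every $\eps$. For classic
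stochastic knapsack, the same reduction shows that the known structure theorems depend on their
extra capacity.

The main question we leave is the best polynomial-time ratio for \mpk, which lies between $11/10$
and $2$. Deterministic interval instances are exactly weighted job interval selection, and they
embed in \mpk\ as in Proposition~\ref{prop:gap}. So any ratio below $2$ must also hold for that
problem. It would also be interesting to know whether the multi-choice problem has an approximation
scheme when sizes are written in unary.

\end{document}
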